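\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bd}{\boldsymbol{d}}

\title{Near-Optimal Fourier-Mask Simulators for Spin Glasses\\ with Independent Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A photonic Ising machine with a Fourier mask evaluates a spin Hamiltonian in one exposure, with one modulator site per spin. However, pairs of spins with the same displacement share the same coupling. Independent bonds, which define a generic spin glass, have so far been obtained in this architecture by making all displacements distinct, at the cost of an aperture of order $N^2$ sites for $N$ spins. Here, we remove the quadratic cost for sparse models. We prove that $N^{1+o(1)}$ sites suffice for every finite-range spin glass in any fixed dimension, and that $O(N)$ sites do not. For arbitrary graphs of maximum degree $\Delta$, $N^{2\Delta/(\Delta+2)+o(1)}$ sites suffice, and a matching lower bound shows that this exponent is exact. An explicit layout places the periodic $16\times16\times16$ Edwards--Anderson model in $1094\times365$ sites, less than one tenth of the area of any layout with distinct displacements. If spins may be repeated, one fixed mask realizes any $m$ real couplings in one exposure with at most $m+N/2$ phase-only sites. All results are analytical.
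\end{abstract}

\section{Introduction}

Spin glasses with independent random bonds, such as the Edwards--Anderson (EA) model on a lattice \cite{EA} and the Viana--Bray model on a random graph \cite{VB}, are the standard models of frustration and disorder. Finding their ground states is NP-hard already on three-dimensional lattices \cite{Barahona}, and many optimization problems take the same form \cite{Lucas}. The spatial photonic Ising machine (PIM) writes the spins on a spatial light modulator (SLM) and reads their energy from the light behind a lens \cite{Pierangeli,Fang}. Building on correlation measurements in the focal plane \cite{Huang}, Fan \emph{et al.}\ \cite{Fan} programmed this energy with a Fourier mask and simulated the Mattis, $J_1$-$J_2$ and three-dimensional Ising models. Each spin occupies one site, the couplings reside in a static mask, and one exposure gives the Hamiltonian.

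The couplings produced by a mask depend only on displacement, up to Mattis factors that can be gauged away \cite{Fan,Feng}. The EA model is therefore out of reach on a filled lattice of sites. Arbitrary couplings can be obtained by multiplexing rank-one models in time, wavelength or space \cite{Yamashita23,Luo,Veraldi}, at a cost that grows with the rank. Spin-product encoding \cite{Sakellariou} needs a number of sites proportional to the number of bonds, but it forms every product of spins electronically, stores the couplings on the SLM and uses two exposures. Within the Fourier-mask architecture, Yamashita and Suzuki \cite{YS} identified the area occupied by the spins as the quantity to be minimized, and gave compact layouts for convolutional models. Li \emph{et al.}\ \cite{Li} achieved independent couplings by placing the spins on a Sidon set, in which all displacements differ. This takes of order $N^2$ sites, however sparse the model is, and limits a megapixel SLM to about $10^3$ spins. To our knowledge it is the best layout known for independent bonds, even on a square lattice. The related mathematical problem of finding a graph as an induced subgraph of a small Cayley graph was also approached through Sidon sets \cite{BabaiSos}, and is still under study \cite{Fokam}.

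In this Letter, we determine the aperture exponent of the Fourier-mask PIM for lattices and for graphs of bounded degree. Only the displacements of the bonds have to be unique, and all other pairs can be made to coincide on a much smaller set of displacements. We first give an explicit layout for the EA model that fits an existing SLM. We then reduce the exponent from 2 to 1 for finite-range lattice models, and to $2\Delta/(\Delta+2)$ for graphs of degree $\Delta$, and prove that neither value can be lowered. Finally, we show that repeating spins under a fixed mask reduces the cost of spin-product encoding for general graphs.

\section{Results}

\subsection{Fourier-mask PIM with isolating layouts}

We consider the Hamiltonian
\begin{equation}
\mathcal H=-\sum_{[jh]}J_{jh}\sigma_j\sigma_h ,
\label{eq:H}
\end{equation}
where $\sigma_j=\pm1$ and $[jh]$ runs over the $m$ bonds of a graph $G$ on $N$ spins. The $J_{jh}$ are arbitrary real numbers. We assume throughout that every spin has at least one bond.

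A \emph{layout} assigns spin $j$ to a site $\bu_j\in\mathbb Z^2$ of a rectangle with $A=L_1L_2$ sites, which we call the aperture. Unused sites are dark or deflect their light away from the detector. Site $j$ emits the field $\xi_j\sigma_j$, where $\xi_j$ is a nonzero real Mattis factor. For sites of width $W$, focal length $f$ and wavelength $\lambda$, we write the focal-plane coordinate $\boldsymbol x$ as $\bk=2\pi W\boldsymbol x/(f\lambda)$. The intensity is
\begin{equation}
I(\bk)=I_0S(\bk)\Big|\sum_j\xi_j\sigma_je^{i\bk\cdot\bu_j}\Big|^2 ,
\end{equation}
where $S(\bk)$ is the diffraction envelope of one site. For a mask $I_M$, put $V=SI_M$. The detector signal is
\begin{equation}
\int I\,I_M\,\frac{d^2k}{(2\pi)^2}=I_0\sum_{j,h}C(\bu_j-\bu_h)\,\xi_j\xi_h\sigma_j\sigma_h,
\qquad C(\bd)=\int V(\bk)\cos(\bk\cdot\bd)\,\frac{d^2k}{(2\pi)^2}.
\label{eq:signal}
\end{equation}
Up to a constant and the factor $-I_0$, this is an Ising Hamiltonian with
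\begin{equation}
J_{jh}=2\xi_j\xi_hC(\bu_j-\bu_h).
\label{eq:J}
\end{equation}
Equations (\ref{eq:signal}) and (\ref{eq:J}) describe the machine of Ref.~\cite{Fan}.

We call a layout \emph{isolating} if, for every bond $[jh]$ and all spins $j',h'$,
\begin{equation}
\bu_{j'}-\bu_{h'}=\bu_j-\bu_h\quad\Longrightarrow\quad(j',h')=(j,h).
\label{eq:iso}
\end{equation}
This condition also forces different spins onto different sites. For an isolating layout we set $\xi_j=1$ and take
\begin{equation}
V(\bk)=\sum_{[jh]}J_{jh}\cos[\bk\cdot(\bu_j-\bu_h)]
\label{eq:mask}
\end{equation}
on $[-\pi,\pi]^2$, with $V=0$ outside. By orthogonality of the cosines, $C(\bd)=J_{jh}/2$ at $\bd=\pm(\bu_j-\bu_h)$ and $C=0$ at all other integer displacements. The signal is then exactly $-I_0\mathcal H$. Since $S\ge(2/\pi)^4$ on this square, $I_M=V/S$ is bounded. Adding a constant to $V$ on the square changes only $C(0)$, so a shift and a rescaling turn $I_M$ into a transmittance between 0 and 1, as in Ref.~\cite{Fan}.

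Conversely, Eq.~(\ref{eq:iso}) is necessary if the mask is to set every bond freely, because otherwise some bond cannot be switched on alone. The cost of full programmability on $G$ is therefore the smallest aperture of an isolating layout, which we denote by $A(G)$. One such layout serves all realizations of the disorder.

Local fields cost at most a factor of two. If the spins occupy rows $0,\dots,L_2-1$, we add a reference spin $\sigma_0=1$ in row $2L_2-1$. Its displacements to the other spins are distinct and span at least $L_2$ rows, so it can be coupled freely to all of them.

A rectangle contains fewer than $2A$ nonzero displacements up to sign. A Sidon layout must therefore have $A>N(N-1)/4$, which is our benchmark.

\subsection{Edwards--Anderson model}

We begin with an explicit layout for $N=2^n$ spins. Label them by words $x\in\{0,1\}^n$, and join two words by a bond when they differ in one place. Cyclic Gray codes show that this hypercube contains every periodic hypercubic lattice of $N$ spins whose sides are powers of two. Let $w_0(x)\in\{0,1\}$ be the parity of $x$. For $1\le i\le n$, let $w_i(x)=x_i$ if $x$ is odd and $w_i(x)=1-x_i$ if $x$ is even. For any $0\le a<n$, we place the spin at
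\begin{equation}
\bu(x)=\Big(\sum_{i=0}^{a}3^iw_i(x),\ \sum_{i=a+1}^{n}3^{\,i-a-1}w_i(x)\Big).
\label{eq:cantor}
\end{equation}
Both coordinates lie in the progression-free set of integers with ternary digits 0 and 1 \cite{ET36}.

This layout is isolating. Take a bond with odd end $y$ and even end $x$, and suppose that $\bu(y')-\bu(x')=\bu(y)-\bu(x)$. Expansions in base 3 with digits $-1,0,1$ are unique, so $w_i(y')-w_i(x')=w_i(y)-w_i(x)$ for every $i$. The digit $i=0$ shows that $y'$ is odd and $x'$ is even. The other digits then give $x'_i+y'_i=x_i+y_i$. In the $n-1$ places where $x$ and $y$ agree, this sum is 0 or 2 and fixes both bits. The parities fix the last place. Hence $(y',x')=(y,x)$.

For $a=\lfloor n/2\rfloor$ the aperture is
\begin{equation}
\frac{3^{a+1}+1}{2}\times\frac{3^{n-a}+1}{2}=\Big(\frac34+o(1)\Big)N^{\log_23},\qquad \log_23\approx1.585 .
\end{equation}
Table~\ref{tab} lists some cases. At one pixel per site, the $16^3$ EA model fits a $1920\times1080$ SLM, even with arbitrary local fields ($1094\times730$ sites). No Sidon layout of 4096 spins fits such a device.

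\begin{table}[h]
\centering
\begin{tabular}{rlcrr}
\toprule
$N$ & Periodic lattices & Layout (\ref{eq:cantor}) & Sites & Any Sidon layout\\
\midrule
64 & $8^2,\ 4^3$ & $41\times14$ & 574 & $>1{,}008$\\
512 & $8^3$ & $122\times122$ & 14,884 & $>65{,}408$\\
4,096 & $64^2,\ 16^3,\ 8^4$ & $1094\times365$ & 399,310 & $>4{,}193{,}280$\\
32,768 & $32^3$ & $3281\times3281$ & 10,764,961 & $>268{,}427{,}264$\\
\bottomrule
\end{tabular}
\caption{Apertures for EA models with independently programmable bonds. The last column is the counting bound $N(N-1)/4$.}
\label{tab}
\end{table}

\subsection{Spin glasses on lattices and sparse graphs}

The exponent $\log_23$ is not optimal, and the hypercube is not essential. Our main result is the following.

\begin{theorem}\label{thm:upper}
(a) Fix $D$ and $R$. If the spins lie at distinct points of $\mathbb Z^D$ or of a periodic box, and each bond has length at most $R$ in every coordinate, then
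\begin{equation}
A(G)\le N\exp\!\big[O\big((\log N)^{2/3}\big)\big]=N^{1+o(1)}.
\end{equation}
(b) Fix a rational $\rho\ge1$. If every subgraph of $G$ has at most $\rho$ bonds per spin and the maximum degree is $N^{o(1)}$, then $A(G)\le N^{2\rho/(\rho+1)+o(1)}$. In particular, all graphs of fixed maximum degree $\Delta\ge2$ satisfy
\begin{equation}
A(G)\le N^{2\Delta/(\Delta+2)+o(1)}.
\label{eq:main}
\end{equation}
In both cases the layouts can be found in randomized polynomial time.
\end{theorem}

Part (a) covers the EA model in every dimension, with further-neighbor bonds and arbitrary dilution. Part (b) gives the exponents $6/5$, $4/3$ and $3/2$ for degrees 3, 4 and 6. It also gives a subquadratic aperture for the Viana--Bray model, whose graphs have bounded $\rho$ and at most logarithmic degree with high probability.

The idea is to partition the spins into small clusters in several ways, so that each bond lies inside a cluster in a fraction $\theta$ of the partitions. Every cluster receives a random point on a sphere, and the position of a spin is assembled from multiples of the points of its clusters. When the two ends of a bond share a point, convexity forces any pair with the same displacement to match that point at \emph{both} ends. A typical pair then copies the displacement of a given bond with probability about $A^{-(1+\theta)}$, in place of $A^{-1}$. As there are $N^2$ pairs, $A\approx N^{2/(1+\theta)}$ is enough. Lattices allow $\theta\to1$, and graphs of degree $\Delta$ allow $\theta\to2/\Delta$. The proof is given in Methods.

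These bounds cannot be substantially improved.

\begin{theorem}\label{thm:lower}
(a) For each $\Delta\ge3$ there is an $\varepsilon>0$ such that all but an exponentially small fraction of the $\Delta$-regular graphs on $N$ spins have the following property. Every layout, set of nonzero real Mattis factors and mask for which Eq.~(\ref{eq:J}) is nonzero exactly on the bonds has
\begin{equation}
A>\varepsilon N^{2\Delta/(\Delta+2)}.
\end{equation}
(b) For every sequence of graphs of bounded degree with $N\to\infty$, we have $A(G)/N\to\infty$.
\end{theorem}

Thus $A(G)=N^{2\Delta/(\Delta+2)+o(1)}$ for almost all $\Delta$-regular graphs. Part (a) applies even to a single instance, such as an unweighted Max-Cut problem, with the layout and the mask optimized for that instance. Part (b) shows that the $o(1)$ in Theorem~\ref{thm:upper}(a) cannot be removed. The linear apertures of Refs.~\cite{Fan,YS} rely on many bonds sharing one coupling.

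\subsection{Arbitrary couplings with repeated spins}

The layouts above need only binary phases and one site per spin. If continuous phases and repeated spins are allowed, the couplings can be moved to the SLM and the mask can be fixed.

By Euler's theorem, the bonds of a connected graph with $2l$ spins of odd degree split into $\max(1,l)$ trails. In total we obtain $\tau\le N/2$ trails. Listing their spins in order gives a sequence $j_1,\dots,j_P$ with $P=m+\tau$. Site $(p,0)$ displays $\sigma_{j_p}e^{i\varphi_p}$. Let $J_{\max}=\max|J_{jh}|$. Adapting the phase encoding of Ref.~\cite{Fang} from spins to bonds, we choose
\begin{equation}
\varphi_{p+1}-\varphi_p=\arccos\big(J_{j_pj_{p+1}}/J_{\max}\big)
\end{equation}
along a trail, and $\varphi_{p+1}-\varphi_p=\pi/2$ between trails. With $V=\cos k_x$, only adjacent sites contribute, and the signal is
\begin{equation}
I_0\sum_{p=1}^{P-1}\cos(\varphi_{p+1}-\varphi_p)\,\sigma_{j_p}\sigma_{j_{p+1}}=-I_0\mathcal H/J_{\max}.
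\end{equation}
The line can be folded into rows of length $L$ by adding $\cos[k_y-(L-1)k_x]$ to $V$. This term couples only the end of each row to the start of the next.

Any Ising model thus needs $m+\tau$ sites and one exposure, and no product of spins is formed electronically. Phase-only spin-product encoding of real couplings uses $2m+1$ sites and two exposures \cite{Sakellariou}. For connected graphs with even degrees, including the periodic EA model and the complete graph with odd $N$, we have $P=m+1$. This is the minimum for any scheme that programs only the phases, with a fixed mask and a fixed assignment of spins to sites. Indeed, the couplings are smooth functions of $P-1$ relative phases, so they can fill an open subset of $\mathbb R^m$ only if $P-1\ge m$.

\section{Discussions}

The aperture also sets the resolution required in the focal plane. The product $VI/S$ is a trigonometric polynomial, whose integral is given exactly by a uniform grid of $(2L_1-1)\times(2L_2-1)<4A$ samples. Our layouts therefore reduce the number of mask or camera elements together with the SLM area. They leave the strength of the mask modulation unchanged, since the mean square of Eq.~(\ref{eq:mask}) is $\frac12\sum J_{jh}^2$ for every isolating layout, including Sidon layouts.

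Our analysis assumes ideal Fourier optics, and we report no experiment or simulation. A realization must suppress the light from unused sites and correct the wavefront over the whole aperture \cite{Li,Karavelas}. Grouping pixels into larger sites multiplies all the areas we compare by the same factor. The constants in Theorem~\ref{thm:upper} are large, so Eq.~(\ref{eq:cantor}) is the layout to use at present device sizes. We claim no speed advantage over digital single-spin updates, which are very cheap for sparse models (see also Ref.~\cite{Wang}).

In conclusion, the Fourier-mask PIM can simulate spin glasses with independent bonds at far less than quadratic cost, with no change to its optics. Its aperture exponent is 1 for finite-dimensional lattices and $2\Delta/(\Delta+2)$ for random regular graphs. The precise size of the subpolynomial factors remains open, as does the possible gain from complex Mattis factors with one site per spin.

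\section*{Methods}

\subsection*{Constructing the layouts}

A \emph{$(K,s,\theta)$ cover} of $G$, with $0<\theta\le1$, is a list of $K$ partitions of the spins into clusters of size at most $s$, such that the two ends of each bond share a cluster in at least $\theta K$ of the partitions.

\begin{lemma}\label{lem}
Suppose that $G$ has a $(K,s,\theta)$ cover and a proper coloring with $\chi$ colors. Put $q=Ks$, $t=\lceil2\log_2N\rceil+11$ and $X=qN^{2/(1+\theta)}$. For every integer $r\ge3$,
\begin{equation}
A(G)\le500\,\chi^3t^6q^9\,(12\chi)^{rK}X^{r/(r-2)}.
\label{eq:lemma}
\end{equation}
\end{lemma}

The proof uses Behrend's spheres \cite{Behrend} with multipliers, as in the construction of Ruzsa and Szemer\'edi \cite{RS}. Random maps into progression-free sets were used to isolate products in fast matrix multiplication \cite{CW}, and the tail estimate in Step 2 is that of Erd\H os and Tetali \cite{Tetali}.

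\begin{proof}
Call two spins \emph{close} if they share a cluster in some partition, and \emph{distant} otherwise. Each spin is close to at most $q$ spins, including itself. Bonded spins are close, so all degrees are at most $q$.

\emph{Step 1: random labels.} Let $b=\lceil(rX^{1/K})^{1/(r-2)}\rceil$. Since $r^{1/(r-2)}\le3$, we have $b\le6X^{1/[K(r-2)]}$. The points of $\{0,\dots,b-1\}^r$ have at most $rb^2$ different norms. Some sphere about the origin therefore contains a set $B$ of $\nu\ge b^{r-2}/r$ of them, and
\begin{equation}
\nu^K\ge X\ge qN.
\end{equation}
Give every cluster of every partition an independent uniform label from $B$. Let $z_i(j)$ be the label of the cluster of $j$ in partition $i$, and put $z(j)=(z_1(j),\dots,z_K(j))$. With $\eta(j)\in\{1,\dots,\chi\}$ the given coloring, define
\begin{equation}
Y(j)=\eta(j)\,z(j)\in\mathbb Z^{rK}.
\end{equation}
Order each bond as $(j,h)$ with $\alpha=\eta(j)>\beta=\eta(h)$. A \emph{rival} of this bond is an ordered pair $(j',h')\ne(j,h)$ with $\eta(j')=\alpha$, $\eta(h')=\beta$ and $Y(j')-Y(h')=Y(j)-Y(h)$.

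\emph{Step 2: each bond has few rivals.} We use $2^t/t!\le(2e/t)^t\le2^{-t}\le2^{-11}N^{-2}$.

The probability that some $t+1$ pairwise distant spins have the same $z$ is at most
\begin{equation}
\binom N{t+1}\nu^{-Kt}\le\frac{N}{(t+1)!}\le2^{-11}.
\end{equation}
Outside this event, each value of $z$ is taken by at most $tq$ spins. Indeed, a maximal pairwise distant subset of these spins has at most $t$ members, and each of the spins is close to one of them.

Now fix a bond $(j,h)$ and condition on $z(j)$ and $z(h)$. Call a pair $(j',h')$ with colors $(\alpha,\beta)$ \emph{remote} if both its spins are distant from $j$ and from $h$. The labels of a remote pair are unaffected by the conditioning. It is a rival only if, for every $i$,
\begin{equation}
\alpha z_i(j')-\beta z_i(h')=\alpha z_i(j)-\beta z_i(h).
\label{eq:rival}
\end{equation}
Each of these $K$ independent conditions has probability at most $1/\nu$. If $j'$ and $h'$ lie in different clusters of partition $i$, one label determines the other. If they lie in the same cluster, $\alpha\ne\beta$ determines the common label. The at most $qN$ remote pairs with $j'$ close to $h'$ thus contribute at most $qN\nu^{-K}\le1$ to the expected number of rivals.

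Suppose instead that $j'$ and $h'$ are distant. For at least $\theta K$ indices $i$, the spins $j$ and $h$ share a cluster, and Eq.~(\ref{eq:rival}) reads
\begin{equation}
z_i(j')=\frac\beta\alpha\,z_i(h')+\Big(1-\frac\beta\alpha\Big)z_i(j).
\end{equation}
All three points lie on one sphere, so strict convexity gives $z_i(j')=z_i(h')=z_i(j)$. This has probability $\nu^{-2}$. Such pairs contribute at most $N^2\nu^{-(1+\theta)K}\le N^2X^{-(1+\theta)}\le1$. The expected number of remote rivals is therefore at most 2.

Call two pairs \emph{separated} if every spin of one is distant from every spin of the other. Mutually separated remote pairs depend on disjoint sets of labels, and so are rivals independently. Summing over families of $t$ such pairs, the probability that all the pairs of some family are rivals is at most $2^t/t!\le2^{-11}N^{-2}$. We take a union bound over the fewer than $N^2$ bonds. With probability above $0.999$, no bond has $t$ mutually separated remote rivals, and no value of $z$ occurs more than $tq$ times. Fix such a labeling.

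For a given bond, take a maximal family of mutually separated remote rivals. Together with $j$ and $h$, it contains at most $2t$ spins. Every rival contains one of the at most $2tq$ spins close to these. A given spin belongs to at most $tq$ rivals, because its color fixes its place in the pair and Eq.~(\ref{eq:rival}) fixes the $z$ of its partner. Each bond thus has at most $2t^2q^2$ rivals.

\emph{Step 3: removing the rivals.} For each bond $(j,h)$ and each of its rivals $(j',h')$, draw an arrow from $j$ to $j'$ if $j'\ne j$, and from $h$ to $h'$ otherwise. At most $2t^2q^3$ arrows leave any spin. Every subgraph of the arrow graph then has a vertex of degree at most $4t^2q^3$, so greedy coloring gives a proper coloring with at most $5t^2q^3$ colors. Combining it with $\eta$ gives a coloring $c(j)\in\{0,\dots,Q-1\}$, with $Q=5\chi t^2q^3$, that determines $\eta(j)$ and distinguishes the two ends of every arrow and of every bond.

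Put $g(c)=c+2Qc^2<2Q^3$. The residue of $g(c)-g(c')$ modulo $2Q$ determines $c-c'$, and the remaining part determines $c^2-c'^2$. For $c\ne c'$, the difference therefore determines both $c$ and $c'$. Define
\begin{equation}
U(j)=\big(g(c(j)),\,Y(j)\big)\in\mathbb Z^{1+rK}.
\end{equation}
Suppose that $U(j')-U(h')=U(j)-U(h)$ for a bond $(j,h)$. The first coordinate gives $c(j')=c(j)$ and $c(h')=c(h)$. The pair $(j',h')$ is then either $(j,h)$ or a rival, and the arrows exclude a rival. So $U$ satisfies Eq.~(\ref{eq:iso}).

\emph{Step 4: mapping to the SLM.} The first coordinate of $U$ lies in $[0,2Q^3)$ and the others lie in $[0,\chi b)$. Read $U(j)$ as the digits of one integer $u_j$, with radices $4Q^3,2\chi b,\dots,2\chi b$. Two difference vectors differ in each coordinate by less than its radix, so they give the same integer only if they are equal. We obtain an isolating layout on a line of
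\begin{equation}
4Q^3(2\chi b)^{rK}\le500\,\chi^3t^6q^9(12\chi)^{rK}X^{r/(r-2)}
\end{equation}
sites, which proves Eq.~(\ref{eq:lemma}).
\end{proof}

The line can be folded to any width $L$ by $u\mapsto(u\bmod L,\lfloor u/L\rfloor)$. Equal displacements after folding imply equal displacements before it, so the layout remains isolating.

\subsection*{Covers for lattices and sparse graphs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
A periodic coordinate $x\in\{0,\dots,L-1\}$ can be replaced by $\min\{2x,2(L-x)-1\}$. This map is injective and at most doubles the range, so it suffices to treat $\mathbb Z^D$. Reducing the coordinates modulo $R+1$ gives a proper coloring with $\chi=(R+1)^D$.

We use shifted grids \cite{HM}. For $K>D$ and $i=0,\dots,K-1$, partition $i$ consists of cubes of side $KR$, with faces at coordinates congruent to $iR-\frac12$ modulo $KR$. In each direction a bond crosses at most one plane of the whole family, and this plane belongs to one partition. We thus have a cover with $s=(KR)^D$ and $\theta=1-D/K$. For large $N$, take $K=r=\lceil(\log N)^{1/3}\rceil$. Lemma~\ref{lem} gives
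\begin{equation}
\log A(G)\le\big[1+O(1/K)\big]\log N+O(K^2)+O(\log\log N)=\log N+O\big((\log N)^{2/3}\big).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Write $\rho=p_1/p_2$ with positive integers $p_1,p_2$. We first cover the bonds by pseudoforests, that is, subgraphs with at most one cycle in each component. Decompositions of this kind come from the theory of universal graphs \cite{AC,ADJ}.

The pseudoforests of $G$ are the independent sets of its bicircular matroid. A connected set of bonds has rank equal to its number of bonds if it is a tree, and to its number of spins otherwise. Summing over components, every set $F$ of bonds satisfies $|F|\le\rho\operatorname{rank}F$. Replace each element of the matroid by $p_2$ parallel elements, so that an independent set contains at most one copy of each bond. Every set $F'$ of the new elements satisfies $|F'|\le p_1\operatorname{rank}F'$. Edmonds' theorem \cite{Edmonds} states that this is the condition for a matroid to split into $p_1$ independent sets. We obtain $p_1$ pseudoforests such that each bond lies in exactly $p_2$ of them.

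Fix $\ell\ge2$, and let $\Delta\ge2$ bound the degrees. Each component of a pseudoforest is a rooted tree with at most one extra bond. For $i=0,\dots,\ell-1$, delete the tree bonds whose deeper end has depth congruent to $i$ modulo $\ell$. Take the remaining components, including single spins, as clusters. Each piece of a tree spans at most $\ell$ levels and has at most $\Delta^\ell$ spins, and the extra bond joins at most two pieces. A bond of the pseudoforest is deleted for at most one $i$. This gives a cover with
\begin{equation}
K=p_1\ell,\qquad s=2\Delta^\ell,\qquad\theta=\frac{1-1/\ell}{\rho}.
\end{equation}
Every subgraph has a spin of degree at most $2\rho$, so we can take $\chi\le2\rho+1$. For fixed $\ell$ and $r$, we have $q=N^{o(1)}$, and Lemma~\ref{lem} gives
\begin{equation}
\frac{\log A(G)}{\log N}\le\frac{2}{1+\theta}\cdot\frac r{r-2}+o(1).
\end{equation}
As $\ell,r\to\infty$, the first term tends to $2\rho/(\rho+1)$. For fixed maximum degree $\Delta$ we may take $\rho=\Delta/2$, which gives Eq.~(\ref{eq:main}).
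\end{proof}

The matroid partition, the enumeration of $B$ and of the rivals, and the greedy colorings all take polynomial time. The random labeling can be checked, and redrawn if some bond has too many rivals. This proves the last statement of Theorem~\ref{thm:upper}.

\subsection*{Lower bounds on the aperture}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Here $m=\Delta N/2$. The number of labeled $\Delta$-regular graphs is \cite{BC}
\begin{equation}
(1+o(1))\,e^{-(\Delta^2-1)/4}\frac{(2m)!}{2^mm!\,(\Delta!)^N}\ge(\kappa N)^m
\end{equation}
for large $N$, where $\kappa>0$ depends only on $\Delta$. Put $\varepsilon=\min\{1,\kappa\Delta/(8e)\}$ and $A=\lfloor\varepsilon N^{2\Delta/(\Delta+2)}\rfloor$. For large $N$ we have $A\ge m$.

Suppose that $G$ is realized with at most $A$ sites. Let $\mathcal D$ be the set of displacements of its bonds, up to sign, so that $|\mathcal D|\le m$. Since the $\xi_j$ are nonzero and $C$ is even, Eq.~(\ref{eq:J}) shows that a pair is a bond exactly when its displacement lies in $\mathcal D$. The graph is thus determined by the positions and $\mathcal D$.

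There are at most $A$ choices for the width $L_1$, and we may take the height to be $\lfloor A/L_1\rfloor$. There are then at most $A^N$ choices for the positions, and at most $\sum_{i\le m}\binom{2A}{i}\le(2eA/m)^m$ choices for $\mathcal D$. Since $(N+m)\cdot2\Delta/(\Delta+2)=2m$, we have $A^{N+m}\le\varepsilon^mN^{2m}$. The fraction of graphs that can be realized is therefore at most
\begin{equation}
A^{N+1}\Big(\frac{2eA}{\kappa mN}\Big)^m
=A\cdot A^{N+m}\Big(\frac{4e}{\kappa\Delta N^2}\Big)^m
\le A\Big(\frac{4e\varepsilon}{\kappa\Delta}\Big)^m\le A\,2^{-m}.\qedhere
\end{equation}
\end{proof}

For $\xi_j=\pm1$, the same count applies to approximate realizations in which every spurious coupling is smaller in magnitude than every bond. Pairs with equal displacement have equal $|J_{jh}|$, so the positions and $\mathcal D$ still determine $G$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
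We use the theorem of Ruzsa and Szemer\'edi \cite{RS}: a graph on $v$ vertices in which every edge lies in exactly one triangle has $o(v^2)$ edges. The reduction follows their proof of Roth's theorem.

Let $\Delta$ bound the degrees. As every spin has a bond, a maximal matching of $G$ contains $n_0\ge N/(2\Delta)$ bonds. Take an isolating layout with $A=L_1L_2$ sites, and let $a_i,b_i$ be the positions of the two ends of the $i$th matched bond. Regard them as elements of $\Gamma=\mathbb Z_{2L_1}\times\mathbb Z_{2L_2}$, where distinct displacements remain distinct.

Form a graph on three copies of $\Gamma$. For each $x\in\Gamma$ and each $i$, insert a triangle on $x$, $x+a_i$ and $x+b_i$, taken in the first, second and third copies. The $a_i$ are distinct, as are the $b_i$ and the $b_i-a_i$, so these triangles share no edges. Any triangle of the graph gives an equation $b_{i'}-a_i=b_{i''}-a_{i''}$, and Eq.~(\ref{eq:iso}) forces $i=i'=i''$. Every edge therefore lies in exactly one triangle. The graph has $12A$ vertices and $12An_0$ edges, so $n_0=o(A)$, and hence $N=o(A)$.
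\end{proof}

\section*{Data availability}
No data or code were generated. The entries of Table~\ref{tab} follow from the formulas in the text.

\end{document}
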